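\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\tX}{\tilde X}
\newcommand{\cone}[1]{\langle #1\rangle}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem*{thA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thD}{Theorem D}

\begin{document}
\title[Manifolds made projective by blowing up a curve]{On non-projective manifolds made projective by blowing up a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moishezon manifold, non-projective manifold, Mori theory, toric variety}
\subjclass{14E30, 32J18, 14M25}
\maketitle

\noindent{\bf Abstract.} Let $X$ be a non-projective compact complex manifold whose blow-up along a smooth curve is projective. We classify the Mori contractions of the blow-up whose locus meets the exceptional divisor, and we show that every case of the list occurs. This removes the toric hypothesis from a theorem of Bonavero.

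\section*{Introduction}

Throughout, manifolds are complex, compact and connected. A Moishezon manifold can be made projective by finitely many blow-ups with smooth centres \cite{Moi67}. Blowing up a point has no effect on projectivity, so the first case to understand is that of a single curve.

Bonavero \cite[Th\'eor\`eme A]{Bon00} studied this case for a toric manifold and an invariant curve. He proved that a Mori ray of the blow-up which meets the exceptional divisor comes from one of three constructions: a \emph{trivial reduction}, a \emph{forbidden flip} or an \emph{elementary transformation}. His proof works with fans, as does the later study of non-projective toric blow-downs by Casagrande \cite{Cas03}. The results we know of outside the toric setting assume some positivity. When the blow-up is Fano, the curve is rational with normal bundle $\cO(-1)^{\oplus n-1}$ (\cite[Proposition 3.5]{Wis91}, \cite[Theorem 2]{BT00}). Manifolds with Picard group $\ZZ$ and big canonical bundle are treated in \cite{Bon96} and \cite{And99}.

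\emph{Our aim is to obtain the complete classification for an arbitrary manifold and an arbitrary smooth curve, with no group action and no positivity assumption.}

\medskip
\noindent{\bf Notation.} {\em We write $B_Z(X)$ for the blow-up of $X$ along $Z$. In what follows $X$ is a manifold of dimension $n\ge3$, and $C\subset X$ is a smooth connected curve such that $\tX=B_C(X)$ is projective. We denote by $\pi:\tX\to X$ the blow-up, by $E$ its exceptional divisor, by $\lambda:E\to C$ the projection, and by $f$ a line in a fibre of $\lambda$. Projective bundles parametrize quotients of rank one.}
\medskip

The paper is organized as follows. Sections 1 and 2 contain a projectivity criterion and its consequences for the normal bundle of $C$. Section 3 describes the model contractions. Among them are the \emph{elementary transformations of degree $m\ge0$}; degrees $0$ and $1$ give Bonavero's trivial reduction and elementary transformation.

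The main result, Theorem A, is in Section 4. If $X$ is not projective and $n\geq4$, every Mori ray of $\tX$ meeting $E$ gives a forbidden flip or an elementary transformation, and a degree $m\ge2$ forces both $C$ and $X$ to be rational. In dimension three there are exactly three further cases: the contraction of $E$ to a node, an explicit series of conic bundles over $\PP^2$, and a \emph{cuspidal transformation}.

Section 5 shows that nothing can be removed from this list. It also answers a question left open in \cite[\S4]{Bon00}: a Mori ray meeting $E$ need not exist, even in the toric case. For toric manifolds, Proposition \ref{toric} gives a description that does not need such a ray.

\section{Preliminaries}

\subsection{The exceptional divisor}\label{exc}
Put $K=K_{\tX}$, so that $E\cdot f=-1$ and $-K\cdot f=n-2$. The space $N^1(E)$ has as a basis the class $\xi=-E|_E$ and the class $P$ of a fibre of $\lambda$.

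When $C\simeq\PP^1$, write $N^*_{C/X}=\bigoplus\cO(k+a_i)$ with $0=a_1\le\dots\le a_{n-1}$, and put $\delta=\sum a_i$ and $\zeta=\xi-kP$. Then $E$ is toric, its nef cone is spanned by $\zeta$ and $P$, and
\begin{equation}\label{scroll}
\zeta^{n-1}=\delta,\qquad \zeta^{n-2}P=1,\qquad -K_E=(n-1)\zeta+(2-\delta)P.
\end{equation}
The manifold $E$ is Fano if and only if $C\simeq\PP^1$ and $\delta\le1$. When $\delta=0$ we write $E=\PP^1\times\PP^{n-2}$, the first factor being $C$.

\subsection{Mori theory}
A \emph{Mori ray} is a $K$-negative extremal ray $R$ of $\overline{\mathrm{NE}}(\tX)$. Its contraction $\varphi:\tX\to Y$ has projective target, $\rho(Y)=\rho(\tX)-1$, and the line bundles of degree zero on $R$ are pulled back from $Y$. We say that $R$ \emph{meets} $E$ if some curve with class in $R$ does. We shall use the following results.

\begin{enumerate}
\item[(AW)] If all fibres of $\varphi$ have dimension at most one, then $Y$ is smooth, and $\varphi$ is either a conic bundle or the blow-up of a connected submanifold of codimension two (Ando, Wi\'sniewski; see \cite[Theorem 1.2]{Wis91}).
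\item[(OW)] A projective manifold of Picard number one which is the image of a complete toric variety by a morphism is a projective space \cite[Theorem 1]{OW02}.
\item[(FN)] If a smooth divisor in a manifold is a projective bundle, and its normal bundle is $\cO(-1)$ on the fibres, then contracting the fibres is the inverse of a smooth blow-up \cite{FN72}.
\item[(RS)] A geometrically ruled surface contains at most one irreducible curve of negative self-intersection, and such a curve is a section \cite[V.2.20, V.2.21]{Har77}.
\end{enumerate}

\subsection{A projectivity criterion}
The following application of the Nakai--Moishezon criterion takes the place of the toric criterion \cite[Proposition 1]{Bon00}.

\begin{prop}\label{crit}
The manifold $X$ is projective if and only if there is a nef line bundle $A$ on $\tX$ such that $A|_E\equiv cP$ with $c>0$.
\end{prop}

\begin{proof}
If $X$ is projective, pull back an ample line bundle. Conversely, let $H$ be ample on $\tX$ and put $D=H+(H\cdot f)E+tA$. Since $D\cdot f=0$, we have $D=\pi^*L$ for a line bundle $L$ on $X$. For $t\gg0$ we have $L\cdot C>0$. Then $D$ is nef on $E$ and positive on the curves not contained in $E$, so $D$ is nef.

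Let $W\ne C$ be an irreducible subvariety of $X$ of positive dimension. On the strict transform of $W$, the bundle $D$ is nef and is the sum of an ample and an effective divisor. Hence $L^{\dim W}\cdot W>0$. The Nakai--Moishezon criterion holds on Moishezon manifolds (\cite{Moi67}, \cite[Theorem 3.11]{Kol90}), so $L$ is ample.
\end{proof}

\section{Negativity of the normal bundle}

The next statement is due to Campana for $n=3$, and to Bonavero and Takayama in general \cite[Proposition 1]{BT00}.

\begin{prop}\label{neg}
If $X$ is not projective, then $\xi$ is ample.
\end{prop}

\begin{proof}
Let $H$ be ample on $\tX$ and $a=H\cdot f$. Then $(H+aE)|_E\equiv cP$ for some $c$. If $c>0$, then $H+aE$ is nef, contrary to Proposition \ref{crit}. So $c\le0$, and $a\xi\equiv H|_E-cP$ is ample.
\end{proof}

Suppose for a moment that $X$ is toric, with fan $\Delta$, and that $C$ is given by a wall $\cone{e_1,\dots,e_{n-1}}$. Let $e_n$ and $e_{n+1}$ be the remaining generators of the two adjacent maximal cones. Then $e_n+e_{n+1}=\sum_{i<n}b_ie_i$, where $N_{C/X}=\bigoplus\cO(-b_i)$.

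\begin{prop}\label{toric}
If $X$ is not projective, then all $b_i$ are positive. Replacing these two maximal cones by the cones $\cone{e_1,\dots,\hat e_i,\dots,e_{n+1}}$, $1\le i\le n-1$, gives the fan of a projective simplicial toric variety.
\end{prop}

\begin{proof}
The $b_i$ are positive by Proposition \ref{neg}. So the union of the two cones is the convex cone $\sigma=\cone{e_1,\dots,e_{n+1}}$. Its generators form a circuit, hence $\sigma$ has exactly two triangulations without new rays, namely those of the statement.

Take the polytope of a general invariant ample $\QQ$-divisor on $\tX$ and delete the inequality corresponding to $E$. We get a simple polytope. The vertices off the deleted facet keep their normal cones, so the new normal fan contains all maximal cones of $\Delta$ outside $\sigma$. Its other maximal cones triangulate $\sigma$ without new rays. Since this fan is projective, it differs from $\Delta$.
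\end{proof}

Thus a non-projective toric $X$ is always a weighted forbidden flip of a projective variety. Bonavero's forbidden flip is the case $b_1=\dots=b_{n-1}=1$.

\section{Five models of extremal contractions}

\subsection{Forbidden flip}
Let $Y$ be a projective manifold containing $Z\simeq\PP^{n-2}$ with normal bundle $\cO(-1)^{\oplus2}$. The exceptional divisor of $\varphi:\tX=B_Z(Y)\to Y$ is $E=\PP^1\times\PP^{n-2}$, with normal bundle $\cO(-1,-1)$. Contracting $E$ onto $\PP^1$ gives $(X,C)$ with $N_{C/X}=\cO(-1)^{\oplus n-1}$. As in \cite{Bon00}, we speak of a \emph{forbidden flip} when $X$ is not projective.

\subsection{Elementary transformation of degree $m$}
Let $m\ge0$, and let $Y$ be a projective manifold containing a smooth divisor $\bar E$ which is a $\PP^{n-2}$-bundle over a curve. Assume that $N_{\bar E/Y}$ has degree $m-1$ on the lines in the fibres. Let $Z\subset\bar E$ be a smooth connected hypersurface of degree $m$ on these lines, and let $\varphi:\tX=B_Z(Y)\to Y$. The normal bundle of the strict transform $E\simeq\bar E$ has degree $-1$ on the lines. By (FN), $E$ can be contracted onto a curve $C$ in a manifold $X$.

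For $m=0$, the hypersurface $Z$ is a fibre. By (FN) we have $Y=B_{C'}(X')$, with $Z$ lying over a point $p\in C'$. Then $\tX$ is also the blow-up of $B_p(X')$ along the strict transform of $C'$, with exceptional divisor $E$. So $X=B_p(X')$, and this is the trivial reduction of \cite[\S3.1]{Bon00}.

For $m=1$, the hypersurface $Z$ is a projective subbundle, and we get the elementary transformation of \cite[\S3.3]{Bon00}. An instance with $n=m=3$ was used by Nakamura and Koll\'ar (see \cite[\S5]{Kol91}): there $\bar E$ is a quadric in $\PP^3$.

\subsection{Node ($n=3$)}
Here $E=\PP^1\times\PP^1$ has normal bundle $\cO(-1,-1)$, and its two rulings are numerically equivalent in $\tX$. The map $\varphi$ contracts $E$ to an ordinary double point of $Y$, and $X$ is a small resolution of $Y$. This contraction appears in Mori's list \cite[(3.3), (3.4)]{Mor82}.

\subsection{Conic bundle of type $k\geq1$ ($n=3$)}\label{conicmodel}
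Let $q:\PP^1\times\PP^1\to\PP^2$ be the projection of a smooth quadric from a point outside it, and let $\cF_k=q_*\cO(-k,-1)$. This is a Schwarzenberger bundle, of rank two and degree $-k-2$. The surjection $q^*\cF_k\to\cO(-k,-1)$ embeds $\PP^1\times\PP^1$ in $\PP(\cF_k)$. The image is the zero locus of a section $Q$ of $(S^2\cF_k)(\mu)$ for some $\mu$. The relative canonical bundle of $q$ is $q^*\cO(1)$, so adjunction gives $\mu+\deg\cF_k=1$, that is, $\mu=k+3$.

Let $z$ be the coordinate on $\PP(\cO\oplus\cF_k)$ given by the summand $\cO$. A \emph{conic bundle of type $k$} is a smooth hypersurface $\tX\subset\PP(\cO\oplus\cF_k)$ of Picard number two with equation
\begin{equation}\label{conic}
Q+z\ell+z^2g=0,\qquad \ell\in H^0(\PP^2,\cF_k(k+3)),\quad g\in H^0(\PP^2,\cO(k+3)),
\end{equation}
together with its projection $\varphi$ to $\PP^2$. The divisor $E=\{z=0\}$ is $\PP^1\times\PP^1$, with normal bundle $\cO(-k,-1)$. Contracting it onto the first factor gives $(X,C)$ with $N_{C/X}=\cO(-k)^{\oplus2}$.

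\subsection{Cuspidal transformation of order $d\ge2$ ($n=3$)}
Here $\varphi$ is the blow-up of a smooth curve $Z$ in a projective manifold $Y$, with exceptional divisor $F\ne E$. The ruled surfaces $E$ and $F$ are tangent along a curve $\Sigma$, which is the negative section of both, and $E|_F=d\Sigma$. Thus $Z\simeq C$, and the surface $\varphi(E)$ is unibranch of multiplicity $d$ along $Z$.

\section{Classification of the Mori contractions meeting $E$}

\begin{thA}
Let $X$ be a non-projective compact complex manifold of dimension $n\ge3$, and let $C\subset X$ be a smooth connected curve such that $\tX=B_C(X)$ is projective. Let $\varphi:\tX\to Y$ be the contraction of a Mori ray $R$ meeting the exceptional divisor $E$. Then $(X,C,\varphi)$ is given by exactly one of the following:
\begin{enumerate}
\item a forbidden flip;
\item an elementary transformation of degree $m\ge0$;
\item a node, with $n=3$;
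\item a conic bundle of type $k\ge1$, with $n=3$;
\item a cuspidal transformation of order $d\ge2$, with $n=3$.
\end{enumerate}
In case $(2)$, if $n\ge4$ and $m\ge2$, then $C\simeq\PP^1$ and $X$ is bimeromorphic to $\PP^n$.
\end{thA}

\noindent{\bf Comments.}
\begin{enumerate}
\item[(i)] Every case occurs, for all values of $n$, $m$, $k$, $d$ allowed above (Theorem D).
\item[(ii)] The toric theorem of \cite{Bon00} is a special case. Invariant divisors meet transversally, which excludes (5). A horizontal invariant prime divisor in a toric projective bundle has degree one on the fibres, which excludes (4) and $m\geq2$. Finally $N_1(E)\to N_1(\tX)$ is injective, which excludes (3).
\item[(iii)] There is no such list for centres of arbitrary dimension. For a projective manifold $T$ we have $B_{C\times T}(X\times T)=\tX\times T$, and every Mori ray of $T$ induces a Mori ray meeting $E\times T$.
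\end{enumerate}

The first consequence is immediate.

\begin{corB}
In the situation of Theorem A, assume $n\ge4$. Then $Y$ is smooth and $\varphi$ is the blow-up of a submanifold of codimension two. If moreover $X$ or $C$ is not rational, then $\varphi$ gives a forbidden flip, a trivial reduction or an elementary transformation of degree one.
\end{corB}

The second one has no hypothesis on Mori rays.

\begin{corC}
Let $X$ be a non-projective manifold of dimension $n\ge4$ with $\mathrm{Pic}(X)\simeq\ZZ$, whose blow-up along a smooth connected curve is projective. Then $X$ is a forbidden flip of a Fano manifold of Picard number one.
\end{corC}

\begin{proof}
Since $K\cdot f<0$, there is a Mori ray $R$. The cone $\overline{\mathrm{NE}}(\tX)$ has dimension two and $E$ takes both signs on it. So $E\cdot R\ne0$, and Theorem A applies, with $\rho(Y)=1$. In case (2) the divisor $\bar E$ would be ample with $\rho(\bar E)=2$, contrary to the Lefschetz theorem. So we are in case (1), where $-K_Y$ has degree $n-3>0$ on the lines of $Z$.
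\end{proof}

We now prove Theorem A. By Proposition \ref{neg}, $E$ is negative on every curve that it contains. A curve meeting $E$ and not contained in $E$ has positive degree on $E$. Hence $E\cdot R\ne0$, and we treat the two signs separately.

\subsection{The case $E\cdot R>0$}

\subsubsection{First reductions}
We begin as in \cite{BCW02} and \cite{Tsu06}. No curve of $E$ has its class in $R$, so $\varphi|_E$ is finite. A component of dimension at least two of a fibre of $\varphi$ would meet $E$, and would do so in positive dimension. Hence the fibres have dimension at most one and (AW) applies.

Let $\omega$ be a general non-trivial fibre of $\varphi$, and put $d=E\cdot\omega\ge1$.

\subsubsection{Birational contractions}
\begin{lemm}
Assume that $\varphi$ is birational. If $d=1$ we are in case $(2)$. If $d\ge2$ we are in case $(5)$.
\end{lemm}

\begin{proof}
Let $Z\subset Y$ be the centre of $\varphi$, and let $F\to Z$ be the exceptional $\PP^1$-bundle.

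Suppose $d=1$. The non-empty fibres of $\varphi|_E$ are reduced points, so $\varphi$ maps $E$ isomorphically onto a smooth divisor $\bar E$. It maps the section $E\cap F$ of $F\to Z$ onto $Z$. Put $m=F\cdot f\ge0$; this is the degree of $Z$ on the lines in the fibres of $\bar E$. Since $\varphi^*\bar E=E+F$, the degree of $\bar E$ on these lines is $m-1$. This is case (2).

Suppose $d\ge2$, and let $\Sigma=(E\cap F)_{\rm red}$. Each component of $\Sigma$ has dimension $n-2$ and is finite over $Z$, hence dominates $Z$. Let $B\subset Z$ be a smooth irreducible curve through a general point, and let $S=\varphi^{-1}(B)$. Every component $\Gamma$ of the effective divisor $E|_S$ satisfies $E|_S\cdot\Gamma<0$, hence $\Gamma^2<0$ on $S$. By (RS), the support of $E|_S$ is a section. So $\Sigma$ is irreducible and $\Sigma\to Z$ is finite and birational, hence an isomorphism. Therefore $E|_F=d\Sigma$.

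Since $d\geq2$, the Zariski tangent space of $E\cap F$ at every point of $\Sigma$ is that of $F$. Thus $T_E|_\Sigma=T_F|_\Sigma$, and
\[
N_{\Sigma/E}^{\otimes d}\simeq N_{\Sigma/F}^{\otimes d}\simeq\cO(E)|_\Sigma .
\]
By Proposition \ref{neg}, the divisor $\Sigma$ of $E$ is negative on every curve that it contains. On the other hand, an effective divisor of $E$ is non-negative on the curves contracted by $\lambda$, because these are proportional to $f$, whose deformations cover $E$. So $\lambda|_\Sigma$ is finite, which forces $n=3$. By (RS), $\Sigma$ is the negative section of $E$. This is case (5).
\end{proof}

\subsubsection{Conic bundles}
For a divisor whose curves are all numerically proportional, compare \cite[\S2]{Fuj12}. Here the non-projectivity of $X$ will force $E$ to be Fano.

\begin{lemm}
If $\varphi$ is a conic bundle, we are in case $(4)$.
\end{lemm}

\begin{proof}
The map $q=\varphi|_E:E\to Y$ is finite and surjective of degree $d$, so $q^*:N^1(Y)\to N^1(E)$ is injective. Suppose $\rho(Y)=2$. Then $P\equiv q^*A$ for a rational class $A$, which is nef because $P$ is. Proposition \ref{crit}, applied to a multiple of $\varphi^*A$, shows that $X$ is projective. Hence $\rho(Y)=1$. In particular $q$ is not an isomorphism, so $d\ge2$.

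Let $H$ be ample on $Y$ and put $h=q^*H$. Since $K\cdot\omega=-2$, we have
\begin{equation}\label{alpha}
-dK-2E\equiv\alpha\,\varphi^*H
\end{equation}
for some $\alpha\in\QQ$. The left side has degree $d(n-2)+2$ on $f$, so $\alpha>0$. Adjunction gives
\begin{equation}\label{fano}
-dK_E\equiv\alpha h+(d-2)\xi,
\end{equation}
and this class is ample. So $E$ is Fano, and with the notation of \S\ref{exc} we have $C\simeq\PP^1$, $\delta\in\{0,1\}$ and $k\ge1$. By (OW), $Y\simeq\PP^{n-1}$. We now take for $H$ a hyperplane, so that $\alpha$ is an integer.

Write $h=b\zeta+cP$ with integers $b,c\ge1$. From \eqref{scroll}, \eqref{fano} and $d=h^{n-1}$ we get
\begin{align}
\alpha b&=(n-2)d+2,\label{e1}\\
\alpha c&=(2-\delta)d-(d-2)k\ \le\ (1-\delta)d+2,\label{e2}\\
d&=b^{n-2}\bigl(\delta b+(n-1)c\bigr).\label{e3}
\end{align}
By \eqref{e3}, $b$ divides $d$. By \eqref{e1}, it then divides $2$.

Suppose $b=2$. Then \eqref{e3} shows that $4$ divides $d$, both for $n=3$ and for $n\ge4$. So $\alpha$ is odd by \eqref{e1}. But $\frac d2K+E$ is a line bundle of degree zero on $R$, so it comes from $Y$, and $\alpha$ is even by \eqref{alpha}. This is a contradiction.

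Thus $b=1$ and $c\,((n-2)d+2)\le(1-\delta)d+2$. It follows that $n=3$, $c=1$ and $\delta=0$, and then $d=2$ by \eqref{e3}. So $E=\PP^1\times\PP^1$ has normal bundle $\cO(-k,-1)$, and $q$ is the double cover of \S\ref{conicmodel}.

Since $K+E$ comes from $Y$, the bundle $\cO(E)$ embeds $\tX$ as a family of conics in $\PP(\varphi_*\cO(E))$. As $R^1\varphi_*\cO_{\tX}=0$, there is an exact sequence
\[
0\to\cO\to\varphi_*\cO(E)\to\cF_k\to0 .
\]
It splits, because $\mathrm{Ext}^1(\cF_k,\cO)$ is dual to $H^1(E,\cO(-k-3,-4))=0$. The equation of $\tX$ restricts on $\PP(\cF_k)$ to an equation of $E$, so it has the form \eqref{conic}.
\end{proof}

\subsubsection{Elementary transformations of degree at least two}
\begin{lemm}\label{retract}
In case $(2)$, assume $n\ge4$ and $m\ge2$. Then $\lambda:\bar E\to C$ extends to a morphism $\psi:U\to C$ on a Zariski open neighbourhood $U$ of $\bar E$ in $Y$.
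\end{lemm}

\begin{proof}
Let $P_t\simeq\PP^{n-2}$, $t\in C$, be the fibres of $\bar E$. Line bundles on $\PP^{n-2}$ have no $H^1$, since $n\geq 4$. So the normal bundle $N$ of $P_t$ in $Y$ is $\cO\oplus\cO(m-1)$, and $H^1(N)=H^1(\mathrm{End}\,N)=0$. Hence the points $[P_t]$ lie in a smooth irreducible open subset $\mathcal H$ of the Hilbert scheme of $Y$, whose members are copies of $\PP^{n-2}$ with normal bundle $N$. As $N$ is globally generated, the evaluation map $\mathcal U\to Y$ of the universal family is smooth. Its image $U$ is open and contains $\bar E$. On each member, $\cO(\bar E)$ restricts to the ample bundle $\cO(m-1)$.

Let $P'$, $P''$ be two members and let $H$ be ample on $Y$. Distinct fibres $P_t$ are disjoint, so $P'\cdot P''\cdot H^{n-4}=0$. A non-empty proper intersection would make this number positive. Therefore
\begin{equation}\label{excess}
P'\cap P''\ne\emptyset\quad\Longrightarrow\quad\dim(P'\cap P'')\ge n-3\geq1 .
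\end{equation}

We claim that $P'\cap\bar E$ lies in a single fibre $P_{\tau(P')}$. If $P'\subset\bar E$, this holds because every map from $\PP^{n-2}$ to a curve is constant. Otherwise $P'\cap\bar E$ is a non-empty connected hypersurface of $P'$. If it dominated $C$, then $P'$ would meet a general $P_t$ in dimension $n-4$, contrary to \eqref{excess}. This proves the claim. The graph of $\tau:\mathcal H\to C$ is the image of $\mathcal U\times_Y\bar E$, so it is closed in $\mathcal H\times C$. By Zariski's main theorem, $\tau$ is a morphism.

If $P'$ and $P''$ meet, their intersection has positive dimension by \eqref{excess}. It therefore meets $\bar E$, and $\tau(P')=\tau(P'')$. So the map $\mathcal U\to\mathcal H\to C$ is constant on the fibres of the smooth surjection $\mathcal U\to U$. It descends to a morphism $\psi:U\to C$ with $\psi(P_t)=t$.
\end{proof}

\begin{lemm}
Under the same assumptions, $C\simeq\PP^1$ and $Y$ is rational.
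\end{lemm}

\begin{proof}
If $C$ had positive genus, $\psi$ would extend to a morphism $Y\to C$. The pull-back to $\tX$ of a point of $C$ would be nef and would restrict to $P$ on $E$, contrary to Proposition \ref{crit}. So $C\simeq\PP^1$.

Resolve $\psi$ by blow-ups outside $U$, and let $W$ be the generic fibre, over the field $L=\CC(C)$. It is smooth and projective, and $\bar E$ cuts on it a divisor $D\simeq\PP^{n-2}_L$ with normal bundle $\cO(m-1)$. In particular $W$ has an $L$-point, so it is geometrically connected, and $D$ is nef and big. Kawamata--Viehweg vanishing gives $H^1(\cO_W(-D))=0$. As $H^1(\cO_D)=0$, we get $H^1(\cO_W)=0$. So $H^0(W,\cO(D))\to H^0(D,\cO(m-1))$ is onto.

Lift the $(m-1)$-th power of a linear form. Together with $D$, this gives a pencil without fixed component which has a base point defined over $L$. The generic member of the pencil is a variety over $L(s)$ with function field $L(W)$. It specializes to $D$, so it is a form of $\PP^{n-2}$, by the rigidity of projective space. It has a rational point, so it is $\PP^{n-2}_{L(s)}$. Hence $\CC(Y)=L(W)$ is purely transcendental over $\CC$.
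\end{proof}

\subsection{The case $E\cdot R<0$}
This case is essentially known, see \cite[Proposition 3.5]{Wis91} and \cite[\S3]{BT00}; we include the short argument. All curves contracted by $\varphi$ lie in $E$.

Suppose first that $[f]\notin R$. Then the non-trivial fibres of $\varphi$ are finite over $C$, so they are curves. By (AW), $\varphi$ is the blow-up of a submanifold $Z$ of codimension two, and its exceptional divisor is $E$. Its non-trivial fibres $\omega$ dominate $C$, so $C\simeq\PP^1$. The pull-back to $E$ of an ample class on $Y$ is nef, is positive on $f$, and has top self-intersection zero. So it is a multiple of $\zeta$, and $\delta=0$. Thus $E=\PP^1\times\PP^{n-2}$, the map $\varphi|_E$ is the second projection, and $k=\xi\cdot\omega=1$. Finally $N^*_{Z/Y}=\varphi_*\cO_E(\xi)=\cO(1)^{\oplus2}$. This is case (1).

Suppose now that $[f]\in R$. The pull-back of an ample bundle on $Y$ restricts on $E$ to $cP$ with $c\ge0$, and $c=0$ by Proposition \ref{crit}. So $\varphi(E)$ is a point, and every curve of $E$ has its class in $R$. Since $(K+(n-2)E)\cdot R=0$, we get $-K_E\equiv(n-1)\xi$. So $E$ is Fano, and \eqref{scroll} gives $(n-1)k=2-\delta$. Hence $n=3$, $k=1$ and $\delta=0$. By \cite[(3.3), (3.4)]{Mor82}, this is case (3).

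The five cases are distinguished by the dimensions of $Y$ and $\varphi(E)$, and by the degree of $E$ on the fibres of $\varphi$. Theorem A is proved. \qed

\section{Some examples}

\begin{thD}
Case $(1)$ of Theorem A occurs for every $n\ge3$, and case $(2)$ for every $n\ge3$ and $m\ge0$. Case $(3)$ occurs, case $(4)$ occurs for every $k\ge1$, and case $(5)$ for every $d\ge2$.
\end{thD}

Toric examples of case (1), and of case (2) with $m\le1$, are given in every dimension in \cite[\S\S3.1, 5]{Bon00}. We construct the others. Each time we check that a nef class $A$ with $A\cdot f=0$ cannot restrict to a positive multiple of $P$. By Proposition \ref{crit}, $X$ is then not projective.

\subsection{Elementary transformations of degree $m\ge2$}
Let $Y=\PP(\cO\oplus\cO(m-1)^{\oplus2})$ over $\PP^{n-2}$. Let $\eta$ be the tautological class and $h$ the pull-back of a hyperplane. The divisor $\bar E=\PP(\cO(m-1)^{\oplus2})=\PP^1\times\PP^{n-2}$ has class $\eta$ and normal bundle $\cO(1,m-1)$. Fix $k\ge1$ and choose a smooth $Z\subset\bar E$ of bidegree $(k+1,m)$. This defines an elementary transformation of degree $m$, with $N_{C/X}=\cO(-k)^{\oplus n-1}$.

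Let $F$ be the exceptional divisor over $Z$, and let $A=x\eta+yh-tF$ be nef on $\tX$. Then $t\ge0$. The section $\PP(\cO)$ is disjoint from $\bar E$, and a line in it gives $y\ge0$. The bidegree of $A|_E$ is
\[
\bigl(x-(k+1)t,\ (m-1)x+y-mt\bigr).
\]
If the second entry vanishes, then $x\le\frac m{m-1}t\le2t$, so the first entry is not positive. Hence $X$ is not projective.

\subsection{Conic bundles and nodes}
Fix $k\ge1$. Choose $\ell\in H^0(\cF_k(k+3))=H^0(\PP^1\times\PP^1,\cO(3,k+2))$ not identically zero on the ramification curve of $q$. Let $\tX$ be defined by \eqref{conic}, with $g$ general. It is smooth along $z=0$, because the Cartier divisor $E$ is smooth. It is smooth elsewhere by Bertini's theorem. It is a conic bundle, because $Q$ vanishes identically on no fibre.

We show that $\rho(\tX)=2$. Up to non-zero constants, the discriminant curve $\Theta$ has equation $g\beta+r=0$. Here $\beta$ is the equation of the branch conic of $q$, and $r$ is the resultant of $Q$ and $\ell$. By the choice of $\ell$, $\beta$ does not divide $r$. So the linear system on $E$ spanned by $q^*r$ and all the $q^*(g\beta)$ has no fixed component. It also defines a generically finite map. By Bertini's theorem, $q^{-1}(\Theta)$ is irreducible.

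A general fibre over $\Theta$ meets $E$ in two distinct points, one on each of its two lines. Two components of $\varphi^{-1}(\Theta)$ would therefore cut two components of $q^{-1}(\Theta)$. So the inverse image of every irreducible curve of $\PP^2$ is irreducible. Since the generic fibre has Picard group $\ZZ$, we get $\rho(\tX)=2$.

Let $H$ be a line in $\PP^2$, and let $A=x\varphi^*H+yE$ be nef. The fibres of $\varphi$ give $y\ge0$, and $A|_E$ has bidegree $(x-ky,\,x-y)$. If $x=y$, the first entry is not positive. Hence $X$ is not projective, and case (4) occurs.

For $k=1$, the class $\varphi^*H+E$ is nef, non-zero and trivial on $E$. So the curves of $E$ span a Mori ray, and case (3) occurs.

\subsection{Cuspidal transformations}
Fix $d\ge2$. We first build two tangent ruled surfaces in a toric threefold, and then correct the normal bundle of one of them.

\subsubsection{A toric threefold}
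In the lattice with basis $e_1,e_2,e_3$, put
\[
v=de_1+(d+1)e_2,\quad e_4=v-e_3,\quad u=(d+1)e_1-v-e_3,\quad w=e_1+e_2 .
\]
Let $x,y,t$ be the linear forms defined by $e_1,e_2,e_3$ on the dual space, and let $s=dx+(d+1)y$. For a rational $0<\varepsilon<1/(2d)$, consider the polytope
\[
x\ge0,\quad y\ge0,\quad t\ge0,\quad s-t\ge-\varepsilon,\quad s\le1,\quad(d+1)x-s-t\ge\varepsilon-1 .
\]
Its inner normals are $e_1,e_2,e_3,e_4,-v,u$. Its normal fan contains the regular cones
\[
\cone{e_1,e_2,e_3},\quad\cone{e_1,e_2,e_4},\quad\cone{-v,e_3},\quad\cone{-v,e_4},\quad\cone{e_3,u}.
\]
The first two are the normal cones at $(0,0,0)$ and $(0,0,\varepsilon)$. The next two are the normal cones at the points with $s=1$, $y>0$ small, and $t=0$ or $t=1+\varepsilon$. The last is the normal cone at the points with $t=0$, $x>0$ small and $s=1-\varepsilon+(d+1)x$.

Choose a smooth projective refinement which keeps all regular cones \cite[Theorem 11.1.9]{CLS11}, and let $Y_0$ be its toric threefold. Let $V_0$ be the blow-up of $Y_0$ along the curve $Z$ given by $\cone{e_1,e_2}$. Write $D_\rho$ for the divisor of $V_0$ given by a ray $\rho$. The exceptional divisor is $F=D_w$.

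\subsubsection{The surface $E$}
Let $E_0\subset V_0$ be the closure of the subtorus with lattice $\ZZ v\oplus\ZZ e_3$. Note that $v=dw+e_2$. So $E_0$ is covered by the charts of the four cones $\cone{w,e_2,e_i}$ and $\cone{-v,e_i}$, $i=3,4$. In the first two charts its equation is $z_w=z_{e_2}^d$. In the last two it is $\CC^2\times\{1\}\subset\CC^2\times\CC^*$.

Thus $E_0$ is the smooth ruled surface with rays $e_3,v,e_4,-v$, and $E_0|_F=d\Sigma$, where $\Sigma$ is the curve given by $\cone{w,e_2}$. A fibre $f_0$ of $E_0$ has degrees $d,1,1$ on $D_w,D_{e_2},D_{-v}$, and degree zero on the other invariant divisors. So $-K_{V_0}\cdot f_0=d+2$, and $E_0\cdot f_0=d$ by adjunction.

The section $\Sigma_\infty=E_0\cap D_{-v}$ of $E_0$ is disjoint from $F$. Blow it up, then blow up its copy in the strict transform of $E_0$, and so on, $d+1$ times in all. Call the result $\tX$, and let $E\simeq E_0$ be the strict transform. Then $E\cdot f=-1$, so (FN) gives $\tX=B_C(X)$. The same blow-ups performed on $Y_0$ give a projective manifold $Y$ with $\tX=B_Z(Y)$. This is a cuspidal transformation of order $d$.

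\subsubsection{Non-projectivity}
Let $A=A_0-\sum_{i=1}^{d+1}\mu_iG_i$ be nef on $\tX$, where $A_0$ comes from $V_0$ and the $G_i$ are the total transforms of the successive exceptional divisors. The fibres of these divisors give $\mu_1\ge\dots\ge\mu_{d+1}\ge0$.

The curve $\Sigma_\infty$ is not invariant. So every invariant curve $\Gamma$ of $V_0$ has a strict transform $\tilde\Gamma$, and $A_0\cdot\Gamma\ge\mu_1G_1\cdot\tilde\Gamma\geq 0$. Hence $A_0$ is nef. The curve $\Gamma_\infty$ given by $\cone{-v,e_3}$ meets $\Sigma_\infty$, so $A_0\cdot\Gamma_\infty\ge\mu_1$. Therefore
\begin{equation}\label{Af}
A\cdot f\ \ge\ A_0\cdot f_0-(d+1)\,A_0\cdot\Gamma_\infty .
\end{equation}

After a translation, the inequalities of the polytope of $A_0$ corresponding to $e_1,e_2,e_3,w,e_4,-v,u$ read
\[
x,y,t\ge0,\quad x+y\ge b,\quad t\le s+c-db,\quad s\le\sigma,\quad t\le(d+1)x-s+r
\]
for some constants $b,c,\sigma,r$. Here $b\geq 0$ is the degree of $A_0$ on a fibre of $F$. Also $c=A_0\cdot\Sigma=A\cdot\Sigma\ge0$ and $A_0\cdot f_0=\sigma-db$.

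Since $A_0$ is nef, each cone of the fan gives a non-empty face of the polytope, on which the corresponding inequalities are equalities. The cone $\cone{e_3,u}$ gives $r\le\sigma$. The cone $\cone{e_1,w,e_4}$ gives the point $(0,b,b+c)$, and the last inequality at this point yields
\[
c+(d+2)b\le r\le\sigma .
\]
Finally, $A_0\cdot\Gamma_\infty$ is the lattice length of a segment contained in $\{t=0,\ s=\sigma,\ x,y\ge0\}$, so it is at most $\sigma/(d(d+1))$. Now \eqref{Af} gives
\[
A\cdot f\ \ge\ \frac{d-1}{d}\,\sigma-db\ \ge\ \frac{(d-1)c+(d-2)b}{d}\ \ge\ \frac{d-1}d\,A\cdot\Sigma .
\]
So $A\cdot f=0$ implies $A|_E\equiv0$, and $X$ is not projective. Theorem D is proved. \qed

\subsection{Pairs with no Mori ray meeting $E$}

\begin{prop}
For every $n\ge3$ there are a non-projective toric manifold $X$ of dimension $n$ and an invariant curve $C$ such that $\tX$ is projective and no Mori ray of $\tX$ meets $E$.
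\end{prop}

\begin{proof}
Start from a toric pair with $X$ non-projective and $\tX$ projective \cite[Corollaire E]{Bon00}. Both properties are preserved by blowing up a fixed point, on $C$ or not (see \S3.2 for a point of $C$).

First blow up a fixed point of $C$. By Proposition \ref{neg}, all summands of $N_{C/X}$ now have degree at most $-2$. Each of the $2n-2$ invariant curves $\Gamma\ne C$ which meet $C$ has a fixed point outside $C$. Blowing up that point raises $K_X\cdot\Gamma$ by $n-1$ and changes nothing near $C$. After finitely many such blow-ups, $K_X\cdot\Gamma\ge0$ for all these curves, and so $K\cdot\tilde\Gamma\ge0$ for their strict transforms in $\tX$.

Suppose that a Mori ray $R$ meets $E$. Then $E\cdot R\neq0$. If $E\cdot R<0$, then \S4.2 gives $N_{C/X}=\cO(-1)^{\oplus n-1}$, which is false. If $E\cdot R>0$, an invariant curve generating $R$ meets $E$ without lying in it. It is then one of the curves $\tilde\Gamma$, which contradicts $K\cdot R<0$.
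\end{proof}

\begin{thebibliography}{BCW02}
\bibitem[And99]{And99} M. Andreatta, \emph{Moishezon manifolds}, Math. Z. 230 (1999); arXiv:alg-geom/9702005.
\bibitem[Bon96]{Bon96} L. Bonavero, \emph{Sur des vari\'et\'es de Moishezon dont le groupe de Picard est de rang un}, Bull. Soc. Math. France 124 (1996), 503--521.
\bibitem[Bon00]{Bon00} L. Bonavero, \emph{Sur des vari\'et\'es toriques non projectives}, Bull. Soc. Math. France 128 (2000). We follow the numbering of arXiv:math/9906014.
\bibitem[BCW02]{BCW02} L. Bonavero, F. Campana, J. A. Wi\'sniewski, \emph{Vari\'et\'es complexes dont l'\'eclat\'ee en un point est de Fano}, C. R. Math. Acad. Sci. Paris 334 (2002), 463--468.
\bibitem[BT00]{BT00} L. Bonavero, S. Takayama, \emph{Some boundedness results for Fano-like Moishezon manifolds}, Doc. Math. 5 (2000); arXiv:math/0001181.
\bibitem[Cas03]{Cas03} C. Casagrande, \emph{Contractible classes in toric varieties}, Math. Z. 243 (2003); arXiv:math/0111332.
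\bibitem[CLS11]{CLS11} D. Cox, J. Little, H. Schenck, \emph{Toric varieties}, Amer. Math. Soc., 2011.
\bibitem[FN72]{FN72} S. Nakano, \emph{On the inverse of monoidal transformation}, Publ. RIMS 6 (1970/71); supplement by A. Fujiki and S. Nakano, Publ. RIMS 7 (1971/72).
\bibitem[Fuj12]{Fuj12} K. Fujita, \emph{Fano manifolds having $(n-1,0)$-type extremal rays with large Picard number}, arXiv:1212.4977.
\bibitem[Har77]{Har77} R. Hartshorne, \emph{Algebraic geometry}, Springer, 1977.
\bibitem[Kol90]{Kol90} J. Koll\'ar, \emph{Projectivity of complete moduli}, J. Differential Geom. 32 (1990), 235--268.
\bibitem[Kol91]{Kol91} J. Koll\'ar, \emph{Flips, flops, minimal models, etc.}, Surveys in Differential Geometry 1 (1991), 113--199.
\bibitem[Moi67]{Moi67} B. Moishezon, \emph{On $n$-dimensional compact varieties with $n$ algebraically independent meromorphic functions}, Amer. Math. Soc. Transl. 63 (1967).
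\bibitem[Mor82]{Mor82} S. Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. 116 (1982), 133--176.
\bibitem[OW02]{OW02} G. Occhetta, J. A. Wi\'sniewski, \emph{On Euler--Jaczewski sequence and Remmert--Van de Ven problem for toric varieties}, Math. Z. 241 (2002), 35--44.
\bibitem[Tsu06]{Tsu06} T. Tsukioka, \emph{Classification of Fano manifolds containing a negative divisor isomorphic to projective space}, Geom. Dedicata 123 (2006); arXiv:math/0510148.
\bibitem[Wis91]{Wis91} J. A. Wi\'sniewski, \emph{On contractions of extremal rays of Fano manifolds}, J. Reine Angew. Math. 417 (1991), 141--157.
\end{thebibliography}
\end{document}
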